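\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\Id}{\mathbb I}
\newcommand{\Sz}{\mathcal S_0}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\MM}{\mathbb M}
\newcommand{\KK}{\mathbb K}
\newcommand{\Rp}{R_{\mathrm{par}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Global Well-posedness of the Two Dimensional Beris--Edwards System
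with Cubic Elastic Energy: Optimal Threshold and General Tumbling Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Beris--Edwards system on the two dimensional torus when the
Landau--de Gennes energy contains a cubic elastic term with coefficient
$L_4\neq0$. Let $\zeta=2L_1+L_2+L_3>0$. In the co-rotational case we obtain a
unique global weak solution, for every viscosity, whenever the initial
$Q$-tensor and the bulk minimizers have norm at most
$\sqrt2\,\zeta/(3|L_4|)$. This number is optimal: above it, a smooth shear flow
can drive a constant $Q$-tensor out of the region where the system is
parabolic. If $3|L_4|\le2\zeta$ and the bulk minimizers are physical, we obtain
global well-posedness for every tumbling parameter and all physical initial
data. The solutions are strong for positive times.
\end{abstract}

\section{Introduction}

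In the Landau--de Gennes description of a planar nematic liquid crystal, the
order parameter $Q$ takes values in the space $\Sz$ of symmetric traceless
$2\times2$ matrices. It is called \emph{physical} if its eigenvalues lie in
$[-\frac12,\frac12]$, that is, if $|Q|^2=\tr(Q^2)\le\frac12$. On the torus
$\T=\R^2/\mathbb Z^2$, the free energy with four elastic constants is
\begin{align}
\E(Q)=\int_{\T}\Big(&L_1\p_kQ_{ij}\p_kQ_{ij}+L_2\p_jQ_{ik}\p_kQ_{ij}
+L_3\p_jQ_{ij}\p_kQ_{ik}+L_4Q_{lk}\p_kQ_{ij}\p_lQ_{ij}\nonumber\\
&+\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\tr^2(Q^2)\Big)\,dx,\label{E0}
\end{align}
with summation over repeated indices. The term with $L_4$ allows unequal splay
and bend constants, but it makes $\E$ unbounded from below \cite{BM,IXZ}. Put
\[
\zeta=2L_1+L_2+L_3,\qquad A=A(Q)=\zeta\Id+2L_4Q,\qquad
G_{kl}=G_{kl}(Q)=\p_kQ:\p_lQ .
\]
Then (see the Appendix)
\begin{equation}\label{E}
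\E(Q)=\int_{\T}F\,dx,\qquad F=\frac12A:G+\frac a2|Q|^2+\frac c4|Q|^4 .
\end{equation}
The molecular field, which is minus the $L^2$-gradient of $\E$ in $\Sz$, is
\begin{equation}\label{H}
H(Q)=H_0(Q)-(a+c|Q|^2)Q,\qquad
H_0(Q)=\p_k(A_{kl}\p_lQ)-L_4\Big(G-\frac12|\nabla Q|^2\Id\Big).
\end{equation}

The Beris--Edwards system \cite{BE} for the velocity $\bu$, the pressure $P$
and the tensor $Q$ reads
\begin{align}
&\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla P
=\nabla\cdot\big(\Sigma(Q,H)+\sigma^d(Q)\big),\qquad\nabla\cdot\bu=0,\label{NS}\\
&\p_tQ+\bu\cdot\nabla Q-S(\nabla\bu,Q)=H(Q),\label{Qeq}\\
&\bu|_{t=0}=\bu_0,\qquad Q|_{t=0}=Q_0.\label{IC}
\end{align}
With $D\bu$ and $\omega$ the symmetric and skew-symmetric parts of
$\nabla\bu$, the coupling terms are
\begin{equation}\label{S}
\begin{aligned}
S(\nabla\bu,Q)&=\omega Q-Q\omega+\xi D\bu-2\xi(Q:D\bu)Q,\\
\Sigma(Q,H)&=QH-HQ-\xi H+2\xi(Q:H)Q,\qquad\sigma^d(Q)=-GA .
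\end{aligned}
\end{equation}
The number $\xi\in\R$ is the tumbling parameter, and $\xi=0$ is the
co-rotational case. Our standing assumptions are
\begin{equation}\label{standing}
\nu>0,\qquad\zeta>0,\qquad c>0,\qquad L_4\neq0 .
\end{equation}
Two radii govern the problem:
\[
R_*=\frac{\sqrt2\,\zeta}{3|L_4|},\qquad
\Rp=\frac{\zeta}{\sqrt2\,|L_4|}=\frac32R_* .
\]
The matrix $A(Q)$ is positive definite, so that \eqref{Qeq} is parabolic,
exactly when $|Q|<\Rp$.

\begin{definition}\label{def}
Let $\bu_0\in L^2_\sigma(\T)$ and $Q_0\in H^1(\T,\Sz)\cap L^\infty(\T)$. A weak
solution of \eqref{NS}--\eqref{IC} on $[0,T]$ is a pair
\begin{align*}
&\bu\in H^1(0,T;(H^1_\sigma)')\cap C([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma),\\
&Q\in H^1(0,T;L^2)\cap C([0,T];H^1)\cap L^2(0,T;H^2)\cap L^\infty(\T\times(0,T)),
\end{align*}
with $Q\in\Sz$ a.e., such that \eqref{IC} holds, \eqref{Qeq} holds a.e., and
\begin{equation}\label{weak}
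\langle\p_t\bu,\bv\rangle
+\int_{\T}\big(\nu\nabla\bu-\bu\otimes\bu+\Sigma+\sigma^d\big):\nabla\bv\,dx=0
\end{equation}
for a.e. $t$ and all $\bv\in H^1_\sigma$.
\end{definition}

This is the class used by Liu, Wu and Xu \cite{LWX}. The energy identity,
which is part of their definition, holds automatically
(Proposition~\ref{energy}). We have two main results.

\begin{theorem}\label{main}
Assume \eqref{standing}, and let $R>0$ satisfy
\begin{equation}\label{hyp}
R\le R_*,\qquad a\ge-cR^2,\qquad\xi(1-2R^2)=0 .
\end{equation}
Let $\bu_0\in L^2_\sigma(\T)$ and $Q_0\in H^1(\T,\Sz)$ with
$\|Q_0\|_{L^\infty}\le R$. Then, for every $T>0$, problem
\eqref{NS}--\eqref{IC} has exactly one weak solution on $[0,T]$. For all $t>0$
it satisfies
\begin{equation}\label{bounds}
\|Q(t)\|_{L^\infty}\le R,\qquad
\|\bu(t)\|_{H^1}^2+\|Q(t)\|_{H^2}^2\le C(1+t^{-1}),
\end{equation}
where $C$ depends only on $\|\bu_0\|_{L^2}$, $\|\nabla Q_0\|_{L^2}$ and the
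coefficients. In particular, the problem is globally well posed in each of the
following cases:
\begin{itemize}
\item[(i)] $\xi=0$, $a\ge-cR_*^2$ and $\|Q_0\|_{L^\infty}\le R_*$;
\item[(ii)] $\xi\in\R$ is arbitrary, $3|L_4|\le2\zeta$, $a\ge-c/2$ and $Q_0$ is
physical.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
Assume \eqref{standing}, let $\xi=0$, and let $R_*<R<\Rp$. There are a constant
tensor $Q_0$ with $|Q_0|=R$ and a time $T_0>0$ with the following property. For
each $T\in(0,T_0]$ there is a trigonometric polynomial $\bu_0=(0,v_0(x_1))$ for
which \eqref{NS}--\eqref{IC} has a smooth solution on $[0,T]$ with
\[
\min_{x\in\T}|Q(x,T)|>\Rp .
\]
For these data there is no weak solution on $[0,T]$ with
$\|Q\|_{L^\infty(\T\times(0,T))}<\Rp$.
\end{theorem}

\begin{remark}
(1) The main theorem of \cite{LWX} concerns $\xi=0$ and assumes
$\kappa=\min\{L_1+L_2,L_1+L_3\}>0$, $a\ge-c\eta$ and
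$\|Q_0\|_{L^\infty}^2<\eta$, where
\[
\eta=\min\big\{K_1(\kappa/L_4)^2,\ K_2\sqrt\nu\,\zeta/|L_4|\big\}
\]
with unspecified constants $K_1,K_2$. This $\eta$ tends to zero with $\nu$, and
the proof there takes $\eta\le\zeta^2/(64L_4^2)$. Case (i) replaces $\eta$ by
$R_*^2=2\zeta^2/(9L_4^2)$, includes the endpoint, and weakens $\kappa>0$ to
$\zeta>0$. By Theorem~\ref{sharp}, no larger radius keeps all solutions in the
parabolic region, whatever the viscosity.

(2) The condition $a\ge-cR^2$ says that the minimizers of the bulk energy
satisfy $|Q|\le R$. For $Q=s(n\otimes n-\frac12\Id)$ with $|n|=1$ and $s$
constant, the bend and splay constants are proportional to $\zeta\pm L_4s$, and
$|Q|\le R_*$ means that their ratio lies in $[\frac15,5]$.

(3) For $\xi\ne0$ we prove optimality only in a weaker sense: each condition in
\eqref{hyp} is necessary for the invariance of $\{|Q|\le R\}$
(Remark~\ref{nec}). The three dimensional problem raised in \cite{LWX} is not
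treated here.
\end{remark}

Most earlier work assumes $L_4=0$. Paicu and Zarnescu \cite{PZ11,PZ12}
constructed global weak solutions for $\xi=0$ and for small $|\xi|$. Their
uniqueness in the plane is due to De Anna \cite{D} and to De Anna and Zarnescu
\cite{DZ}. Cavaterra, Rocca, Wu and Xu \cite{CRWX} obtained global strong
solutions on $\T$ for all $\xi$. The recent papers \cite{ZSX} and \cite{HLLX},
on three dimensional weak solutions and on bounded planar domains, also have no
cubic elastic term, and \cite{FHM} works with a modified, coercive elastic
energy. For $3\times3$ tensors, Wu, Xu and Zarnescu \cite{WXZ} showed that an
eigenvalue range determined by the bulk coefficients is preserved if $\xi=0$
and can be lost if $\xi\ne0$.

For $L_4\ne0$, Iyer, Xu and Zarnescu \cite{IXZ} studied the gradient flow of
$\E$. They found that smallness in $L^\infty$ is preserved, deduced global
existence for small data, and gave large data on an annulus for which there is
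no global smooth solution. They also raised the question of the largest
admissible size of the data. The closest result to ours is that of \cite{LWX},
which extends the small data theory to the co-rotational system with flow. We
know of no later improvement of it, and of no global result for large
velocities with $L_4\neq0$ and $\xi\ne0$.

As in \cite{IXZ,LWX}, we combine the energy law with a maximum principle for
$|Q|$. Four further points are needed.
First, the identity $S:Q=\xi(1-2|Q|^2)\,Q:D\bu$ shows that stretching is
tangent to the boundary of the physical ball, so that this ball is invariant
for every $\xi$.
Second, the $H^2$ estimate in \cite{IXZ,LWX} absorbs the cubic term by
smallness. We derive it instead from a Liouville theorem that is valid up to
and including $|Q|=R_*$. The rescaling and the localized Ladyzhenskaya
inequality used for this come from the theory of harmonic maps \cite{SU,St}.
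Third, we compare solutions in $H^{-1}\times L^2$, following Li, Titi and Xin
\cite{LTX} and \cite{LWX}, but with an energy weighted by $A(Q)$. The leading
coupling terms then cancel exactly, and no condition on $\nu$ remains.
Fourth, for Theorem~\ref{sharp} we show that a weak, rapidly oscillating shear
shifts a constant tensor by a computable amount before it dies out. Many such
shears with widely separated frequencies act one after another, and their
effects add up. Lacunary data are used in a similar spirit in the norm
inflation argument of Bourgain and Pavlovi\'c \cite{BP}.

Section 2 contains notation and the elliptic estimates. Section 3 gives the
energy law and the maximum principle, and Section 4 solves an approximate
system. Theorem~\ref{main} is proved in Section 5 and Theorem~\ref{sharp} in
Section 6. The Appendix derives \eqref{E} and \eqref{S}.

\section{Preliminaries}

\subsection{Functional settings and notation}

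We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2$, and $\|\cdot\|_p$ for the norm of $L^p$. The subscript $\sigma$ marks
spaces of divergence-free fields. Our conventions are $M:N=M_{ij}N_{ij}$,
$(\nabla\bv)_{ij}=\p_jv_i$ and $(\nabla\cdot\sigma)_i=\p_j\sigma_{ij}$. The
operators $\dv(A\nabla\phi)=\p_k(A_{kl}\p_l\phi)$ and
$A:\nabla^2\phi=A_{kl}\p_{kl}\phi$ act entrywise on matrices. We use the
inequalities
\begin{equation}\label{lady}
\|f\|_4^2\le C\|f\|\,\|f\|_{H^1},\qquad\|f\|_6^3\le C\|f\|\,\|f\|_{H^1}^2,
\end{equation}
valid on $\T$ and on a unit square. For a weak solution they give
$\bu,\nabla Q\in L^4(\T\times(0,T))$. Hence $H$, $\Sigma$ and $\sigma^d$ belong
to $L^2(\T\times(0,T))$.

Set $B=B(Q)=\zeta\Id+3L_4Q$. Since $Q$ has eigenvalues $\pm|Q|/\sqrt2$, the
eigenvalues of $A$ are $\zeta(1\pm|Q|/\Rp)$ and those of $B$ are
$\zeta(1\pm|Q|/R_*)$. In particular,
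\begin{equation}\label{AB}
A=\tfrac\zeta3\Id+\tfrac23B,\qquad\text{and}\qquad
B\ge0,\quad A\ge\tfrac\zeta3\Id\quad\text{if }|Q|\le R_* .
\end{equation}

\subsection{Useful lemmas}

\begin{lemma}\label{alg}
Let $Q\in H^2(\T,\Sz)$, $M\in\Sz$ and $\bv\in H^1_\sigma$. Then
$S(\nabla\bv,Q)\in\Sz$, and
\begin{align}
\Sigma(Q,M):\nabla\bv&=-S(\nabla\bv,Q):M,\label{a1}\\
S(\nabla\bv,Q):Q&=\xi(1-2|Q|^2)\,Q:D\bv,\label{a2}\\
H_0(Q):Q&=\tfrac12\dv(A\nabla|Q|^2)-B:G,\label{a3}\\
(\sigma^d(Q),\nabla\bv)&=(H(Q),\bv\cdot\nabla Q).\label{a4}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ be the skew part of $\nabla\bv$. Cyclicity of the trace gives
$(QM-MQ):\nabla\bv=(Q\omega-\omega Q):M$ and $(\omega Q-Q\omega):Q=0$. These
imply \eqref{a1} and \eqref{a2}. Next,
$Q:\dv(A\nabla Q)=\frac12\dv(A\nabla|Q|^2)-A:G$ and $A+L_4Q=B$, which gives
\eqref{a3}. Finally,
\[
\p_j\sigma^d_{ij}
=-\p_iQ:\dv(A\nabla Q)-\tfrac12\p_i(A:G)+L_4\p_iQ:G=-\p_iQ:H-\p_iF,
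\]
and \eqref{a4} follows.
\end{proof}

\begin{lemma}\label{lin}
On a square flat torus of any size, let $Q\in W^{1,4}$ satisfy
$A(Q)\ge\alpha_0\Id$ with $\alpha_0>0$. Then for $\phi\in H^2$,
\[
\alpha_0\|\nabla^2\phi\|\le\|\dv(A\nabla\phi)\|+C\|\nabla Q\|_4\|\nabla\phi\|_4,
\]
where $C$ depends only on $L_4$. The same holds with $A:\nabla^2\phi$ in place
of $\dv(A\nabla\phi)$.
\end{lemma}

\begin{proof}
We have $\|\Delta\phi\|=\|\nabla^2\phi\|$ and
\[
(\dv(A\nabla\phi),\Delta\phi)
=(A_{kl}\p_{lm}\phi+\p_mA_{kl}\p_l\phi,\ \p_{km}\phi).
\]
Apply H\"older's inequality. The two operators differ by
$\p_kA_{kl}\p_l\phi$.
\end{proof}

\begin{lemma}\label{liou}
Let $U\in H^2_{\rm loc}(\R^2,\Sz)$ satisfy $|U|\le R_*$,
$\nabla U\in L^2(\R^2)$ and $H_0(U)=0$. Then $U$ is constant.
\end{lemma}

\begin{proof}
Put $s=|U|^2$. By \eqref{a3} and \eqref{AB}, $\dv(A\nabla s)=2B:G\ge0$. Let
$\chi_r=\chi(\cdot/r)$, where $\chi\in C_c^\infty$ is nonnegative and equals $1$
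on the unit disc. Testing with $(1+s)\chi_r$ gives
\[
\int\chi_r\big(A\nabla s\cdot\nabla s+2(1+s)B:G\big)
=-\int(1+s)A\nabla s\cdot\nabla\chi_r\le C\|\nabla s\|_{L^2(|y|>r)},
\]
because $\|\nabla\chi_r\|$ does not depend on $r$. Letting $r\to\infty$, we find
that $s$ is constant and $B:G=0$. If $s<R_*^2$, then $B>0$ and so $\nabla U=0$.

Suppose that $s=R_*^2$. Since $B\ge0$ and
$B:G=\sum_{i,j}B\nabla U_{ij}\cdot\nabla U_{ij}$, we get $B\nabla U_{ij}=0$ for
all $i,j$. This has two consequences. First, $BG=GB=0$, so $G$ commutes with
$U$. Second, by \eqref{AB} the equation becomes
$\frac\zeta3\Delta U=L_4(G-\frac12|\nabla U|^2\Id)$. Hence $\Delta U$ commutes
with $U$. Writing $U=\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)$,
this says that the field $\mathbf j=p\nabla q-q\nabla p\in L^2(\R^2)$ is
divergence-free. Its curl is $2\det\nabla(p,q)$, which vanishes because
$p\nabla p+q\nabla q=0$ and $(p,q)\ne0$. Thus $\mathbf j$ is harmonic and square
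integrable, so $\mathbf j=0$. Together with $p\nabla p+q\nabla q=0$, this gives
$\nabla p=\nabla q=0$.
\end{proof}

The next estimate takes the place of the smallness assumption.

\begin{lemma}\label{key}
For every $M>0$ there is $C_M>0$ such that
\[
\|Q\|_{H^2}\le C_M\big(1+\|H(Q)\|\big)
\]
for all $Q\in H^2(\T,\Sz)$ with $|Q|\le R_*$ and $\|\nabla Q\|\le M$.
\end{lemma}

\begin{proof}
It suffices to bound $\|\nabla^2Q\|$ by $C_M(1+\|H_0(Q)\|)$. If this fails,
there are admissible $Q_n$ with $\|\nabla^2Q_n\|\ge n(1+\|H_0(Q_n)\|)$. Let
$\lambda_n\ge n$ be the integer part of $\|\nabla^2Q_n\|$, and set
$U_n(y)=Q_n(y/\lambda_n)$. On the torus $\R^2/\lambda_n\mathbb Z^2$,
\[
|U_n|\le R_*,\qquad\|\nabla U_n\|\le M,\qquad1\le\|\nabla^2U_n\|\le2,\qquad
\|H_0(U_n)\|\le2/n .
\]
Lemma~\ref{lin} with $\phi=U_n$ gives $\zeta/3\le2/n+C\|\nabla U_n\|_4^2$. Now
tile this torus by unit squares $K$, apply \eqref{lady} on each, and sum:
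\[
\|\nabla U_n\|_4^4\le C(M^2+4)\max_K\|\nabla U_n\|^2_{L^2(K)} .
\]
After translations, $\|\nabla U_n\|_{L^2((0,1)^2)}$ is therefore bounded below
by a positive constant for large $n$. Regarded as periodic functions on $\R^2$,
a subsequence of the $U_n$ converges weakly in $H^2_{\rm loc}$, strongly in
$W^{1,4}_{\rm loc}$ and locally uniformly. The limit is not constant, and it
satisfies the hypotheses of Lemma~\ref{liou}. This is a contradiction.
\end{proof}

\section{Basic Energy Law and Maximum Principle}

By \eqref{a1} and \eqref{a4}, equation \eqref{weak} is equivalent to
\begin{equation}\label{weak2}
\langle\p_t\bu,\bv\rangle-(\bu\otimes\bu,\nabla\bv)+\nu(\nabla\bu,\nabla\bv)
=\big(H,\ S(\nabla\bv,Q)-\bv\cdot\nabla Q\big).
\end{equation}

\begin{proposition}\label{energy}
Every weak solution satisfies, for all $t\in[0,T]$,
\begin{equation}\label{law}
\tfrac12\|\bu(t)\|^2+\E(Q(t))+\int_0^t\big(\nu\|\nabla\bu\|^2+\|H\|^2\big)\,ds
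=\tfrac12\|\bu_0\|^2+\E(Q_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q_\eps$ be spatial mollifications of $Q$. They are uniformly bounded and
converge to $Q$ in $H^1(0,T;L^2)$, $L^2(0,T;H^2)$, $L^4(0,T;W^{1,4})$ and
$C([0,T];H^1)$. Hence $H(Q_\eps)\to H(Q)$ in $L^2(0,T;L^2)$ and
$\E(Q_\eps(t))\to\E(Q(t))$. So the identity $\frac d{dt}\E(Q)=-(H,\p_tQ)$,
integrated in time, passes from $Q_\eps$ to $Q$. By \eqref{Qeq},
\[
\tfrac d{dt}\E(Q)+\|H\|^2=-\big(H,\ S(\nabla\bu,Q)-\bu\cdot\nabla Q\big).
\]
Add \eqref{weak2} with $\bv=\bu$ and integrate.
\end{proof}

\begin{lemma}\label{mp}
Assume \eqref{hyp}. Let $\bu$ be smooth and divergence-free, and let $Q$ be a
smooth solution of \eqref{Qeq} on $\T\times[0,T]$ with $|Q|<\Rp$. If
$|Q(\cdot,0)|\le R$, then $|Q|\le R$ on $\T\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{a2} and \eqref{a3}, the function $m=|Q|^2-R^2$ satisfies
\begin{equation}\label{meq}
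\tfrac12\big(\p_tm+\bu\cdot\nabla m-\dv(A\nabla m)\big)
=-B:G+\xi(1-2|Q|^2)\,Q:D\bu-(a+c|Q|^2)|Q|^2 .
\end{equation}
By \eqref{hyp}, $\xi(1-2|Q|^2)=-2\xi m$. On the set $\{m>0\}$ we also have
$a+c|Q|^2\ge0$ and
\[
B\ge\zeta\,\frac{R-|Q|}{R_*}\,\Id\ge-\frac{\zeta m}{RR_*}\,\Id .
\]
Since $\nabla Q$ and $\nabla\bu$ are bounded, the right-hand side of
\eqref{meq} is at most $Km$ on this set, for some constant $K$. Testing with
$m^+$ and using $A\ge0$, we get $\frac d{dt}\|m^+\|^2\le4K\|m^+\|^2$. Hence
$m^+=0$.
\end{proof}

\begin{remark}\label{nec}
If $|Q_0|\equiv R$, then for a smooth solution $\frac12\p_t|Q|^2$ equals the
right-hand side of \eqref{meq} at $t=0$. If any condition in \eqref{hyp} fails,
this can be made positive at some point. If $a<-cR^2$, take $Q_0$ constant and
$\bu_0=0$. If $\xi(1-2R^2)\ne0$, take $Q_0$ constant and $Q_0:D\bu_0$ large with
the appropriate sign. If $R>R_*$, take $\bu_0=0$ and let $Q_0$ rotate fast, at
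one point, in a direction in which $B$ is negative.
\end{remark}

\section{Global Solvability of an Approximate System}

We discretize only the velocity, as in Lin and Liu \cite{LL}, so that
Lemma~\ref{mp} remains available. Let $V_N$ be the space of divergence-free
trigonometric polynomials of degree at most $N$, and let $\mathbb P_N$ be the
$L^2$-orthogonal projection onto $V_N$. Let $Q_0^N$ be the convolution of $Q_0$
with a nonnegative mollifier of width $1/N$, so that $|Q_0^N|\le R$. The
approximate problem is to find $\bu(t)\in V_N$ and $Q$ such that
\begin{equation}\label{app}
\text{\eqref{weak2} holds for all }\bv\in V_N,\qquad\text{\eqref{Qeq} holds},
\qquad(\bu,Q)|_{t=0}=(\mathbb P_N\bu_0,Q_0^N).
\end{equation}

\begin{proposition}\label{approx}
Under the assumptions of Theorem~\ref{main}, problem \eqref{app} has a smooth
solution on $[0,\infty)$. It satisfies \eqref{bounds} and
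\begin{equation}\label{unif}
\|\bu(t)\|+\|Q(t)\|_{H^1}\le C,\qquad
\int_s^t\big(\|\nabla\bu\|^2+\|Q\|_{H^2}^2\big)\le C(1+t-s)
\end{equation}
for $0\le s\le t$, with constants independent of $N$.
\end{proposition}

\subsection{Local existence}

After one integration by parts in $\dv(A\nabla Q)$ and the use of \eqref{a4},
problem \eqref{app} takes the form
\begin{equation}\label{app2}
\bu'=\mathcal F(\bu,Q),\qquad
\p_tQ-A(Q):\nabla^2Q=\mathcal G(\bu,\nabla\bu,Q,\nabla Q).
\end{equation}
Here $\mathcal G$ is a polynomial with values in $\Sz$, and the components of
$\mathcal F$ are integrals of polynomials in $\bu,\nabla\bu,Q,\nabla Q$ with
smooth coefficients. Both are at most quadratic in $\nabla Q$. The principal
part is the same scalar operator for each entry of $Q$, so the linear Schauder
and $W^{2,1}_p$ estimates \cite[Chapter IV]{LSU} apply.

Let $\mathcal K$ be the set of pairs
\[
(\tilde\bu,\tilde Q)\in C^{1/4}([0,\tau];V_N)\times
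C^{3/2,3/4}(\T\times[0,\tau];\Sz)
\]
that take the initial values and lie within distance $1$ of the
time-independent extension of the data. For small $\tau$, its elements satisfy
$|\tilde Q|\le\frac54R_*<\Rp$. Insert $(\tilde\bu,\tilde Q)$ in $\mathcal F$,
$\mathcal G$ and $A$, and solve the resulting linear problem. The solution is
bounded in $C^1\times C^{5/2,5/4}$, uniformly for small $\tau$, and so lies in
$\mathcal K$ when $\tau$ is small. The map thus defined is continuous and
compact, and Schauder's theorem gives a fixed point. Repeated use of the linear
estimates shows that it is smooth.

We extend this solution to a maximal interval $[0,T^*)$ on which it is smooth
and $|Q|<\Rp$.

\subsection{Global existence}

\noindent\textbf{Step 1}. Energy estimates.
Lemma~\ref{mp} gives $|Q|\le R\le R_*$, so that
$\E(Q)\ge\frac\zeta6\|\nabla Q\|^2-\frac{a^2}{4c}$. The identity \eqref{law}
holds, because $\bv=\bu$ is admissible in \eqref{app}. It bounds $\|\bu\|$,
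$\|\nabla Q\|$ and $\int_0^{T^*}(\|\nabla\bu\|^2+\|H\|^2)$. Lemma~\ref{key} then
yields \eqref{unif} on $[0,T^*)$.

\medskip\noindent\textbf{Step 2}. Higher order estimate. Set
\[
X^2=1+\|\nabla\bu\|^2+\int_{\T}A_{kl}\,\p_{km}Q:\p_{lm}Q\,dx,\qquad
\D^2=X^2+\|\nabla^2\bu\|^2+\|\nabla^3Q\|^2 .
\]
By \eqref{AB}, \eqref{lady} and \eqref{unif},
\begin{gather*}
\|\bu\|_4^2+\|\nabla Q\|_4^2+\|\p_tQ\|\le CX,\\
\|\nabla\bu\|_4^2+\|\nabla^2Q\|_4^2\le CX\D,\qquad\|\nabla Q\|_6^3\le CX^2 .
\end{gather*}
Let $r$ denote any term with
\[
|r|\le C(1+|\bu|+|\nabla Q|)(1+|\nabla\bu|+|\nabla^2Q|)+C|\nabla Q|^3 .
\]
Then $\|r\|\le C\varrho$, where $\varrho=X\D^{1/2}+X^2$. The products
$\bu\cdot\nabla\bu$ and $|H||\nabla Q|$ are of this type. Differentiating
\eqref{H} and \eqref{Qeq}, we get
\begin{equation}\label{dH}
\dv(A\nabla\p_mQ)=\p_mH+r,\qquad\p_t\p_mQ=\p_mH+S(\nabla\p_m\bu,Q)+r .
\end{equation}
The first relation and Lemma~\ref{lin} give $\|\nabla H\|\le C(\D+\varrho)$ and
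$\|\nabla^3Q\|\le C(\|\nabla H\|+\varrho)$. Using both relations, we find
\begin{align*}
\frac12\frac d{dt}\int_{\T}A_{kl}\,\p_{km}Q:\p_{lm}Q\,dx
&=-\big(\dv(A\nabla\p_mQ),\p_t\p_mQ\big)+O\big(\|\p_tQ\|\,\|\nabla^2Q\|_4^2\big)\\
&=-\|\nabla H\|^2-\big(\p_mH,S(\nabla\p_m\bu,Q)\big)+O\big(\varrho(\D+\varrho)\big).
\end{align*}
Taking $\bv=-\Delta\bu\in V_N$ in \eqref{weak2} and integrating by parts, we
obtain
\[
\frac12\frac d{dt}\|\nabla\bu\|^2+\nu\|\nabla^2\bu\|^2
=\big(\p_mH,S(\nabla\p_m\bu,Q)\big)+O(\varrho\D).
\]
The coupling terms cancel in the sum. Moreover,
\[
\D^2\le C(\|\nabla^2\bu\|^2+\|\nabla H\|^2+\varrho^2),\qquad
\varrho(\D+\varrho)\le\eps\D^2+C_\eps X^4
\]
for every $\eps>0$. Hence $(X^2)'\le CX^4$. By \eqref{unif} and Gronwall's
lemma,
\[
X^2(t)\le CX^2(s)\qquad\text{whenever }0\le s\le t\le s+1 .
\]
Averaging over $s\in(t-\min\{t,1\},t)$ gives \eqref{bounds}. The choice $s=0$
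shows that, for fixed $N$, $X$ is also bounded near $t=0$.

\medskip\noindent\textbf{Step 3}. Continuation.
Suppose that $T^*<\infty$. On $[0,T^*)$, the function $Q$ is bounded in $H^2$,
$\p_tQ$ is bounded in $L^2$, and $\bu$ and $\bu'$ are bounded in $V_N$. Thus
$A(Q)$ is uniformly H\"older continuous in $(x,t)$, and $\mathcal G$ is bounded
in $L^p$ for every $p<\infty$. The $W^{2,1}_p$ estimate for \eqref{app2} shows
that $\nabla Q$ is uniformly H\"older continuous. Repeated Schauder estimates
then show that the solution is smooth up to $t=T^*$. Since $|Q(T^*)|\le R$, the
local construction extends it further, a contradiction. This proves
Proposition~\ref{approx}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Global existence}

Let $(\bu^N,Q^N)$ be given by Proposition~\ref{approx}, and fix $T>0$. By
\eqref{unif} and \eqref{lady}, $\bu^N$ and $\nabla Q^N$ are bounded in
$L^4(\T\times(0,T))$. Hence $H(Q^N)$, both stresses and $\p_tQ^N$ are bounded in
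$L^2(\T\times(0,T))$. As $\mathbb P_N$ has norm one on $H^1_\sigma$, the
derivative $\p_t\bu^N$ is bounded in $L^2(0,T;(H^1_\sigma)')$. By the
Aubin--Lions lemma \cite{Si}, a subsequence converges weakly (or weakly-$*$) in
all these spaces, and
\[
\begin{aligned}
\bu^N&\to\bu&&\text{in }L^2(0,T;L^2)\cap C([0,T];H^{-1}),\\
Q^N&\to Q&&\text{in }L^2(0,T;H^1)\cap C([0,T];L^2)\text{ and a.e.}
\end{aligned}
\]
Recall that $|Q^N|\le R$. It follows that $\bu^N\otimes\bu^N$,
$\bu^N\cdot\nabla Q^N$, $G(Q^N)$ and $\sigma^d(Q^N)$ converge in $L^1$ to the
corresponding expressions in $(\bu,Q)$. Also $H(Q^N)\to H(Q)$ in distributions,
and hence weakly in $L^2$. The terms $S$ and $\Sigma$ are linear in
$\nabla\bu^N$ and $H(Q^N)$, with coefficients that converge boundedly and a.e.,
so they converge weakly in $L^2$.

Thus $(\bu,Q)$ satisfies \eqref{Qeq} and \eqref{IC}, and it satisfies
\eqref{weak} for $\bv\in\bigcup_NV_N$. By density, \eqref{weak} holds for all
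$\bv\in H^1_\sigma$. The continuity in time required in Definition~\ref{def}
follows from the other bounds by the Lions--Magenes lemma. The estimates
\eqref{bounds} pass to the limit at every $t>0$ by weak lower semicontinuity.

\subsection{Continuous dependence on the initial data}

In the next lemma only one of the two solutions has to be parabolic, and
\eqref{hyp} is not used.

\begin{lemma}\label{stab}
Assume \eqref{standing} and let $\xi\in\R$. Let $(\bu_i,Q_i)$, $i=1,2$, be weak
solutions on $[0,T]$ with $\|Q_1\|_{L^\infty(\T\times(0,T))}<\Rp$. Then
$\hat\bu=\bu_1-\bu_2$ and $\hat Q=Q_1-Q_2$ satisfy
\[
\sup_{[0,T]}\big(\|\hat\bu\|_{H^{-1}}^2+\|\hat Q\|^2\big)
+\int_0^T\big(\|\hat\bu\|^2+\|\hat Q\|_{H^1}^2\big)\,dt
\le C\big(\|\hat\bu(0)\|_{H^{-1}}^2+\|\hat Q(0)\|^2\big).
\]
The constant depends on $T$, the coefficients, $\Rp-\|Q_1\|_{L^\infty}$ and the
norms of the two solutions in the spaces of Definition~\ref{def}.
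\end{lemma}

\begin{proof}
\textbf{Step 1}. Notation.
Let $A=A(Q_1)$, which is uniformly positive definite, and let
$\Lambda=I-\Delta$, so that $\langle\Lambda f,\phi\rangle=(f,\phi)_{H^1}$. Put
$\bw=\Lambda^{-1}\hat\bu$, which is divergence-free, and
$\Phi=\Lambda^{-1}\hat Q$. Define
\begin{gather*}
X=\|\bw\|_{H^1}+\|\Phi\|_{H^2},\qquad\D=\|\bw\|_{H^2}+\|\Phi\|_{H^3},\qquad
Y=(X\D)^{1/2},\\
g^4=1+\sum_{i=1,2}\big(\|\bu_i\|_4^4+\|\nabla Q_i\|_4^4+\|\nabla\bu_i\|^2
+\|\nabla^2Q_i\|^2+\|\p_tQ_i\|^2\big)\in L^1(0,T).
\end{gather*}
Then $X\le Y\le\D$, and
\[
\|\nabla\bw\|_4+\|\Phi\|_{W^{2,4}}+\|\hat Q\|_4\le CY,\qquad
\|\hat\bu\|+\|\hat Q\|_{H^1}\le C\D,\qquad\|H(Q_i)\|\le Cg^2 .
\]
All errors will be bounded by a multiple of
$\mathcal R=gY\D+g^2Y^2+g^3XY$. By Young's inequality,
\begin{equation}\label{young}
\mathcal R\le\eps\D^2+C_\eps g^4X^2\qquad\text{for every }\eps>0 .
\end{equation}
Write $f\sim f'$ if $f-f'=f_0+\dv f_1$ with
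\[
\|f_0\|_{4/3}\le C(g\D+g^2Y),\qquad\|f_1\|\le CgY .
\]
Call a function $\phi$ \emph{admissible} if
\[
\|\phi\|_{H^1}\le C(\D+gY),\qquad\|\phi\|_4\le C(Y+gX).
\]
If $f\sim f'$ and $\phi$ is admissible, then
$\langle f-f',\phi\rangle=O(\mathcal R)$, because $X\D=Y^2$.

\medskip\noindent\textbf{Step 2}. Leading terms. Set
\[
Z=A:\nabla^2\Phi,\qquad W=S(\nabla\bw,Q_1).
\]
Each has the form $\mathbf bf$, where $f=\nabla^2\Phi$ or $f=\nabla\bw$, and
$\mathbf b$ is a polynomial in $Q_1$. We have $\|f\|_4\le CY$,
$\|\nabla f\|\le C\D$ and $\|\nabla\mathbf b\|_4\le Cg$. Therefore $Z$ and $W$
are admissible, and
\[
\Lambda(\mathbf bf)-\mathbf b\Lambda f
=-\p_m\mathbf b\,\p_mf-\p_m(\p_m\mathbf b\,f)\sim0 .
\]
This gives $A:\nabla^2\hat Q\sim\Lambda Z$ and
$S(\nabla\hat\bu,Q_1)\sim\Lambda W$.

By \eqref{H}, the difference $\hat H=H(Q_1)-H(Q_2)$ is the sum of
$A:\nabla^2\hat Q$, of $2L_4\p_k(\hat Q_{kl}\p_lQ_2)$, and of terms bounded by
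$C(|\nabla Q_1|+|\nabla Q_2|)|\nabla\hat Q|+C|\hat Q|$. By \eqref{Qeq},
\[
\big|\p_t\hat Q-\hat H-S(\nabla\hat\bu,Q_1)\big|
\le C\big(|\nabla\bu_2||\hat Q|+|\hat\bu||\nabla Q_1|+|\bu_2||\nabla\hat Q|\big).
\]
H\"older's inequality now yields
\begin{equation}\label{lead}
\hat H\sim\Lambda Z,\qquad\p_t\hat Q\sim\Lambda(Z+W).
\end{equation}
Also, $A:\nabla^2\p_m\Phi=\p_mZ-\p_mA:\nabla^2\Phi$. So Lemma~\ref{lin} with
$\phi=\p_m\Phi$ gives
\begin{equation}\label{coer}
\D^2\le C\big(\|\nabla\bw\|_{H^1}^2+\|Z\|_{H^1}^2+g^2Y^2\big).
\end{equation}

\medskip\noindent\textbf{Step 3}. The velocity.
Subtract the two equations \eqref{weak}, take $\bv=\bw$, and use \eqref{a1}:
\begin{align*}
\tfrac12\tfrac d{dt}\|\bw\|_{H^1}^2+\nu\|\nabla\bw\|_{H^1}^2
&=(\hat H,W)+\big(H(Q_2),\ S(\nabla\bw,Q_1)-S(\nabla\bw,Q_2)\big)\\
&\quad+\big(\bu_1\otimes\bu_1-\bu_2\otimes\bu_2-\sigma^d(Q_1)+\sigma^d(Q_2),\ \nabla\bw\big).
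\end{align*}
The second term on the right is $O(g^2Y^2)$. In the third, the first factor has
$L^{4/3}$ norm at most $C(g\D+g^2Y)$. With \eqref{lead}, we get
\begin{equation}\label{west}
\tfrac12\tfrac d{dt}\|\bw\|_{H^1}^2+\nu\|\nabla\bw\|_{H^1}^2
=(Z,W)_{H^1}+O(\mathcal R).
\end{equation}

\medskip\noindent\textbf{Step 4}. The $Q$-tensor. The functional
\[
\mathcal N=\frac12\int_{\T}\big(A_{kl}\,\p_{km}\Phi:\p_{lm}\Phi+|\Phi|^2\big)\,dx
\]
is equivalent to $\|\Phi\|_{H^2}^2$. It is absolutely continuous in time, since
$\Phi\in H^1(0,T;H^2)\cap C([0,T];H^3)$ and $A\in H^1(0,T;L^2)\cap L^\infty$.
The term of $\mathcal N'$ that contains $\p_tA$ is $O(g^2Y^2)$. For the others,
write
\[
\p_l(A_{kl}\p_{km}\Phi)=\p_mZ+e_m,\qquad
e_m=\p_lA_{kl}\,\p_{km}\Phi-\p_mA_{kl}\,\p_{kl}\Phi,
\]
and note that $\|e_m\|\le CgY$ and $\|e_m\|_{4/3}\le CgX$. Then
\[
\mathcal N'=-(\p_mZ+e_m,\p_m\p_t\Phi)+(\Phi,\p_t\Phi)+O(\mathcal R)
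=(\p_t\hat Q,\Psi-Z)+O(\mathcal R),
\]
where $\Psi=\Lambda^{-1}(Z+\Phi+\p_me_m)$. Elliptic regularity and the embedding
$W^{1,4/3}\subset L^4$ give $\|\Psi\|_{H^1}\le CgY$ and $\|\Psi\|_4\le CgX$.
Hence $\Psi$ is admissible and $(Z+W,\Psi)_{H^1}=O(\mathcal R)$. By
\eqref{lead},
\begin{equation}\label{Nest}
\mathcal N'+\|Z\|_{H^1}^2=-(W,Z)_{H^1}+O(\mathcal R).
\end{equation}

The coupling terms in \eqref{west} and \eqref{Nest} cancel. Adding the two and
using \eqref{coer} and \eqref{young}, we obtain, for some $c_0>0$,
\[
\frac d{dt}\Big(\frac12\|\bw\|_{H^1}^2+\mathcal N\Big)+c_0\D^2
\le Cg^4\Big(\frac12\|\bw\|_{H^1}^2+\mathcal N\Big).
\]
Gronwall's lemma gives the result.
\end{proof}

\subsection{Conclusion}

The solution of Section 5.1 satisfies $|Q|\le R<\Rp$. By Lemma~\ref{stab}, every
weak solution with the same data coincides with it. Cases (i) and (ii) are the
choices $R=R_*$ and $R=1/\sqrt2$; note that $1/\sqrt2\le R_*$ is equivalent to
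$3|L_4|\le2\zeta$. This proves Theorem~\ref{main}.\qed

\section{Proof of Theorem \ref{sharp}}

\subsection{Shear flows}

Let $\xi=0$ and $\ell=\sqrt2|L_4|$, so that $\Rp=\zeta/\ell$ and
$R_*=2\zeta/(3\ell)$. We look for solutions that depend only on $t$ and
$x=x_1\in\mathbb T=\R/\mathbb Z$, of the form
\[
\bu=(0,\psi_x),\qquad
Q=\frac{\operatorname{sgn}L_4}{\sqrt2}\begin{pmatrix}p&q\\q&-p\end{pmatrix},
\qquad z=p+iq .
\]
Then $|Q|=|z|$, and $A_{11}=\alpha(z)$ with $\alpha(z)=\zeta+\ell p$. The
tensors $S$ and $H_0$ correspond to $i\psi_{xx}z$ and to
\[
h=(\alpha z_x)_x-\frac\ell2|z_x|^2 .
\]
The transport terms and $\sigma^d_{21}$ vanish, and
$\Sigma_{21}=-\operatorname{Im}(\bar zh)$ by \eqref{a1}. The first component of
\eqref{NS} holds with $P=\Sigma_{11}+\sigma^d_{11}$. So we obtain a solution of
\eqref{NS}--\eqref{Qeq} from any solution, with $\beta=1$, of
\begin{equation}\label{1d}
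\psi_t=\nu\psi_{xx}-\operatorname{Im}(\bar zh),\qquad
z_t=i\psi_{xx}z+h-\beta(a+c|z|^2)z .
\end{equation}
We also use the case $\beta=0$, which is invariant under
$(x,t)\mapsto(nx,n^2t)$.

For $U=(\psi,z)\in\R\times\mathbb C=\R^3$, the system has the form
\[
U_t=\MM(z)U_{xx}+\Gamma(z)[z_x,z_x]+\beta\mathbf f(z).
\]
Here $\Gamma(z)$ is symmetric bilinear, all coefficients are polynomials in
$(p,q)$, and
\[
\MM(z)(\phi,y)=\big(\nu\phi-\alpha\operatorname{Im}(\bar zy),\ i\phi z+\alpha y\big).
\]
With $\KK(z)=\operatorname{diag}(1,\alpha,\alpha)$ we have
\begin{equation}\label{sym}
\KK\MM(\phi,y)\cdot(\phi,y)=\nu\phi^2+\alpha^2|y|^2 .
\end{equation}
Hence the eigenvalues of $\MM(z)$ have positive real parts when $z$ lies in the
half-plane
\[
\Pi=\{\alpha>0\}=\{p>-\Rp\}.
\]
That is, \eqref{1d} is parabolic in the sense of Petrovskii there. For such
systems, smooth periodic data have a smooth solution for a short time
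\cite[Chapter 15, \S8]{Ta}. Note that $\Pi$ contains points with $|z|>\Rp$.

\begin{lemma}\label{cont}
Let $U$ be a smooth solution of \eqref{1d} on $[0,T)$, with $z$ in a compact
subset of $\Pi$. Set $E_k=\int_{\mathbb T}\KK\,\p_x^kU\cdot\p_x^kU\,dx$. For
$k\ge2$,
\begin{equation}\label{Ek}
E_k'+c_0E_{k+1}\le C_k\big(\beta+\|U_x\|_\infty^2+\|U_x\|_\infty^{2k}\big)E_k,
\end{equation}
where $c_0>0$ and $C_k$ depend on the compact set and the coefficients. If
$T<\infty$ and $U_x\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, then $U$ extends
smoothly beyond $T$.
\end{lemma}

\begin{proof}
The difference $\p_x^{k-1}U_t-\MM\p_x^{k+1}U$ consists of
$\beta\p_x^{k-1}\mathbf f(z)$ and of products
\[
b(z)\,\p_x^{j_1}U\cdots\p_x^{j_n}U,\qquad n\ge2,\quad j_i\ge1,\quad
\textstyle\sum_ij_i=k+1,
\]
with polynomial coefficients $b$. By the Gagliardo--Nirenberg and Poincar\'e
inequalities, its $L^2$ norm is at most
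$C(\beta+\|U_x\|_\infty+\|U_x\|_\infty^k)\|\p_x^kU\|$. Now
\[
E_k'=-2\big(\KK\p_x^{k+1}U+\KK_x\p_x^kU,\ \p_x^{k-1}U_t\big)
+\big(\KK_t\p_x^kU,\p_x^kU\big).
\]
In the last term $\KK_t=b(z)U_{xx}+O(\beta+|U_x|^2)$, and we integrate the
factor $U_{xx}$ by parts once. Then \eqref{sym} and Young's inequality give
\eqref{Ek}.

Under the final assumption,
$\|U_x\|_\infty^4\le C\|U_x\|^2\|U_{xx}\|^2\in L^1(0,T)$. So $E_2$ is bounded.
Then $U_x$ is bounded, and so is every $E_k$. Thus $U$ is smooth up to $t=T$,
and local existence applies again.
\end{proof}

\subsection{The effect of one oscillation}

On $\Pi$ define
\[
J(z)=\frac1{4\alpha(\nu+\alpha)(\nu+|z|^2)},\qquad
\mathcal V(z)=-J(z)\Big(\alpha z+\frac\ell2|z|^2\Big).
\]

\begin{lemma}\label{cell}
Let $\mathcal C\subset\Pi$ be compact. There are $\eps_0,\gamma,C>0$ such that
the following holds for $z_0\in\mathcal C$ and $0<\eps\le\eps_0$. System
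\eqref{1d} with $\beta=0$ and data $(\eps\sin2\pi x,z_0)$ has a global smooth
solution $U$, with $z$ in a compact subset of $\Pi$. There is a constant state
$U_\infty=(\psi_\infty,z_\infty)$ such that
\begin{gather}
\|U(t)-U_\infty\|_{C^2}+\|U_t(t)\|_\infty\le C\eps e^{-\gamma t},\label{decay}\\
|z_\infty-z_0-\eps^2\mathcal V(z_0)|\le C\eps^3 .\label{step}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|U_x\|_\infty^2\le CE_2$ and $E_k\le CE_{k+1}$. Suppose that $z$ stays
in a fixed compact neighbourhood of $\mathcal C$ in $\Pi$ and that $E_2$ is
small. Then \eqref{Ek} with $k=2$, and next with $k=3$, gives
$E_2+E_3\le C\eps^2e^{-2\gamma t}$ for some $\gamma>0$. Hence
$|U_t|\le C\eps e^{-\gamma t}$ and $|z-z_0|\le C\eps$. For small $\eps_0$, a
continuity argument and Lemma~\ref{cont} give global existence and
\eqref{decay}.

Let $\alpha_0=\alpha(z_0)$. The linear system $U_t=\MM(z_0)U_{xx}$ with data
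$(\sin2\pi x,0)$ has the solution $(\phi,iz_0\vartheta)$, where $\phi$ and
$\vartheta$ are real and
\[
\phi_t=\nu\phi_{xx}-\alpha_0|z_0|^2\vartheta_{xx},\qquad
\vartheta_t=\phi_{xx}+\alpha_0\vartheta_{xx}.
\]
Thus $\vartheta=y(4\pi^2t)\sin2\pi x$, with
\[
y''+(\nu+\alpha_0)y'+\alpha_0(\nu+|z_0|^2)y=0,\qquad y(0)=0,\quad y'(0)=-1 .
\]
Both $\phi$ and $\vartheta$ decay exponentially. Multiplying the last equation
by $y$ and by $y'$ and integrating, we find $\int_0^\infty y^2=2J(z_0)$. Write
$\iint$ for integration over $\mathbb T\times(0,\infty)$. Then
\begin{equation}\label{JJ}
\iint\vartheta_x^2=J(z_0),\qquad\iint\phi_x\vartheta_x=-\alpha_0J(z_0),
\end{equation}
where the second identity comes from testing the equation for $\vartheta$ with
$\vartheta$.

The remainder $V=U-(0,z_0)-\eps(\phi,iz_0\vartheta)$ vanishes at $t=0$ and
satisfies
\[
V_t=\MM(z_0)V_{xx}+O(\eps^2e^{-\gamma t}).
\]
Testing with $-\KK(z_0)V_{xx}$ and using Poincar\'e's inequality, we get
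$\iint|V_x|^2\le C\eps^4$. Finally, integrate the equation for $z$ in
\eqref{1d}:
\[
z_\infty-z_0=\iint\Big(-i\psi_xz_x-\frac\ell2|z_x|^2\Big)
=\eps^2\iint\Big(z_0\phi_x\vartheta_x-\frac\ell2|z_0|^2\vartheta_x^2\Big)+O(\eps^3).
\]
With \eqref{JJ}, this is \eqref{step}.
\end{proof}

\subsection{Separation of scales}

The next lemma says that adding a fast oscillation to the velocity has the same
effect as replacing the initial tensor $z_0$ by $z_\infty$.

\begin{lemma}\label{glue}
Let $z_0$, $\eps$ and $z_\infty$ be as in Lemma~\ref{cell}. Let
$U^s=(\psi^s,z^s)$ be a smooth solution of \eqref{1d} with $\beta=1$ on $[0,T]$,
with $z^s\in\Pi$ and data $(\psi_0,z_\infty)$. Then, for all large integers $n$,
the same system with data $(\psi_0+\eps\sin2\pi nx,\,z_0)$ has a smooth solution
on $[0,T]$ with $z\in\Pi$. Moreover, $z(\cdot,T)\to z^s(\cdot,T)$ uniformly as
$n\to\infty$.
\end{lemma}

\begin{proof}
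All constants in this proof are independent of $n$. Let $U^c=(\psi^c,z^c)$ be
the solution of Lemma~\ref{cell}, evaluated at $(nx,n^2t)$. Set
\[
\tilde U=(\tilde\psi,\tilde z)=U^s+U^c-(0,z_\infty),\qquad
d(t)=e^{-\gamma n^2t},\qquad\mu(t)=1+n^2d(t).
\]
Then $\tilde U$ has the required initial data. By \eqref{decay}, and because
$z^s(\cdot,0)=z_\infty$ is constant,
\begin{gather*}
|\tilde z-z^s|\le Cd,\qquad|\tilde z-z^c|+|z^s_x|\le Ct,\qquad
|\p_x^jU^c|\le Cn^jd\quad(j=1,2),\\
|\tilde U_t|+|\tilde U_{xx}|+|\tilde U_x|^2\le C\mu .
\end{gather*}
Use the first bound for $t\ge1/n$ and the second for $t\le1/n$. They show that,
for large $n$, $\tilde z$ stays in a fixed compact subset of $\Pi$. The residual
of $\tilde U$ in the system is
\begin{align*}
\mathbf r={}&\sum_{j\in\{s,c\}}\Big(\big(\MM(z^j)-\MM(\tilde z)\big)U^j_{xx}
+\big(\Gamma(z^j)-\Gamma(\tilde z)\big)[z^j_x,z^j_x]\Big)\\
&-2\Gamma(\tilde z)[z^s_x,z^c_x]+\mathbf f(z^s)-\mathbf f(\tilde z).
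\end{align*}
Hence $|\mathbf r|\le C(1+n^2t)d$ and $\int_0^T\|\mathbf r\|^2dt\le Cn^{-2}$.

Let $U$ be a maximal smooth solution with the given data, and let
$V=U-\tilde U$. Let $\delta>0$ be so small that $|V|\le\delta$ keeps $z$ in a
compact subset of $\Pi$. As long as $\|V\|_\infty\le\delta$,
\[
|V_t-\MM(\tilde z)V_{xx}|
\le C\big(\delta|V_{xx}|+\mu|V|+\mu^{1/2}|V_x|+|V_x|^2\big)+|\mathbf r| .
\]
An integration by parts also gives $\|V_x\|_4^2\le3\delta\|V_{xx}\|$. With
$\KK=\KK(\tilde z)$ and $y=(\KK V_x,V_x)$, we have
\[
y'=-2(\KK V_{xx}+\KK_xV_x,V_t)+(\KK_tV_x,V_x),\qquad|\KK_x|^2+|\KK_t|\le C\mu .
\]
Fix $\delta$ small, independently of $n$. Then \eqref{sym} and Young's
inequality give, for some $c_1>0$,
\[
y'+c_1\big(\|V_{xx}\|^2+\|V_t\|^2\big)
\le C\big(\mu y+\mu^2\|V\|^2+\|\mathbf r\|^2\big).
\]
Since $V(0)=0$, we have $\|V(t)\|^2\le t\int_0^t\|V_t\|^2$. So the function
$\mathcal Z=y+c_1\int_0^t(\|V_{xx}\|^2+\|V_t\|^2)$ satisfies
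\[
\mathcal Z'\le C(\mu+t\mu^2)\mathcal Z+C\|\mathbf r\|^2,\qquad\mathcal Z(0)=0 .
\]
The integral $\int_0^T(\mu+t\mu^2)\,dt$ is bounded independently of $n$.
Therefore $\mathcal Z\le Cn^{-2}$, and $\|V\|_\infty\le C\|V\|_{H^1}\le C/n$.
For large $n$ this is less than $\delta$. By continuity and Lemma~\ref{cont},
the solution exists on $[0,T]$, and
$|z(\cdot,T)-z^s(\cdot,T)|\le C/n+Cd(T)\to0$.
\end{proof}

\subsection{Conclusion}

Since $R_*<R<\Rp$, we can choose $z_0=p_0+iq_0\in\Pi$ with $|z_0|=R$,
$p_0<-R_*$ and $q_0\ne0$. As $J$ is smooth and positive on $\Pi$, the orbits of
$\mathcal V$ in $\Pi$ are those of
\[
\dot p=-\frac{3\ell}2\,p\,(p+R_*)-\frac\ell2q^2,\qquad\dot q=-\alpha q .
\]
Consider the orbit of this system from $z_0$. While $-\Rp\le p\le p_0$, we have
$0\le\alpha\le\zeta$ and
\[
\dot p\le-\frac{3\ell}2\,p_0(p_0+R_*)<0 .
\]
So the orbit reaches the line $p=-\Rp$ in finite time, at a point with $q\ne0$.
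Shortly before, it lies in $\Pi$ and satisfies $|z|>\Rp$. Consequently, there is
a solution $Z:[0,s_*]\to\Pi$ of $Z'=\mathcal V(Z)$ with $Z(0)=z_0$ and
$|Z(s_*)|>\Rp$.

Let $\mathcal C\subset\Pi$ be a compact neighbourhood of this arc. For a large
integer $N$, put $\eps=(s_*/N)^{1/2}$. Define $z_{j+1}$ to be the limit
$z_\infty$ that Lemma~\ref{cell} assigns to $z_j$ and $\eps$. By \eqref{step},
the errors $e_j=|z_j-Z(j\eps^2)|$ satisfy
\[
e_0=0,\qquad e_{j+1}\le(1+C\eps^2)e_j+C\eps^3
\]
as long as $z_j\in\mathcal C$. Hence $e_j\le C\eps$ for $j\le N$. We fix $N$ so
large that all $z_j$ lie in $\mathcal C$ and $|z_N|>\Rp$.

For the data $(0,z_N)$, system \eqref{1d} with $\beta=1$ reduces to $\psi=0$ and
$\dot z=-(a+c|z|^2)z$. Choose $T_0>0$ so that this solution stays in
$\Pi\cap\{|z|>\Rp\}$ on $[0,T_0]$, and let $0<T\le T_0$. Apply Lemma~\ref{glue}
successively to the pairs $(z_{j-1},z_j)$ for $j=N,N-1,\dots,1$. At each step
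take the frequency $n_j$ so large that the strict inequality
$\min_x|z(x,T)|>\Rp$ persists. We obtain a smooth solution on $[0,T]$ that
satisfies this inequality and has the data
\[
\psi(x,0)=\eps\sum_{j=1}^N\sin2\pi n_jx,\qquad z(x,0)=z_0 .
\]
This proves the first assertion of Theorem~\ref{sharp}. By Lemma~\ref{stab}, a
weak solution with the same data and $\|Q\|_{L^\infty(\T\times(0,T))}<\Rp$ would
coincide with this smooth solution, which is impossible.\qed

\section{Appendix}

We check that \eqref{E} and \eqref{S} agree with the usual form of the model.
Let $Q=\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)$ and
$\mathcal J=\p_1p\,\p_2q-\p_2p\,\p_1q$. Then $\tr(Q^3)=0$ and
\[
\p_jQ_{ik}\p_kQ_{ij}=\tfrac12|\nabla Q|^2-2\mathcal J,\qquad
\p_jQ_{ij}\p_kQ_{ik}=\tfrac12|\nabla Q|^2+2\mathcal J .
\]
So the integrand of \eqref{E0} is $F+2(L_3-L_2)\mathcal J$. The Jacobian
$\mathcal J$ has zero integral, which gives \eqref{E}. Its contribution to the
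distortion stress is a multiple of $\mathcal J\,\Id$ and is absorbed in the
pressure. The contribution of $F$ is
$-\p_iQ_{kl}\,\p F/\p(\p_jQ_{kl})=-(GA)_{ij}$.

With $\tilde Q=Q+\frac12\Id$, the usual expressions for the coupling terms are
\begin{align*}
S&=(\xi D\bu+\omega)\tilde Q+\tilde Q(\xi D\bu-\omega)-2\xi\tilde Q\tr(Q\nabla\bu),\\
\Sigma&=QH-HQ-\xi(\tilde QH+H\tilde Q)+2\xi\tilde Q\tr(QH).
\end{align*}
They reduce to \eqref{S} because $MN+NM=(M:N)\Id$ for $M,N\in\Sz$. For $\xi=0$
we recover the system of \cite{LWX}.

\end{document}
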